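\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Chen--Liang--Wang theorem\\ on Riordan arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Liang and Wang proved that a consistent or quasi-consistent Riordan array
is totally positive of order $r$ when its $A$-sequence is a P\'olya frequency
sequence of order $r$, and that for $r\ge 2$ its $0$th column is log-convex and its
rows are log-concave. We derive each of the three conclusions from one identity.
The main simplification is that the rows need neither an induction nor a case
distinction: they are log-concave in every Riordan array that is totally positive
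of order two and has a nonnegative $A$-sequence.
\end{abstract}

\section{Introduction}

Let $g(x)$ and $f(x)=\sum_{n\ge 0}f_nx^n$ be real formal power series with $g(0)=1$
and $f_0\ne 0$. The {\it Riordan array} $R=(g,f)$ is the lower triangular matrix
with entries $r_{n,k}=[x^n]\,g(x)(xf(x))^k$ for $n,k\ge 0$ \cite{SGWW91}.
Each of its rows is obtained from the preceding one by the rule
\begin{equation}\label{hor}
r_{n+1,0}=\sum_{j\ge 0}z_jr_{n,j},\qquad
r_{n+1,k+1}=\sum_{j\ge 0}a_jr_{n,k+j},
\end{equation}
where $A=(a_n)_{n\ge0}$ and $Z=(z_n)_{n\ge 0}$ are the {\it $A$-} and
{\it $Z$-sequences} of $R$ (see \cite{HS09}). Each column is likewise obtained from
the preceding one, by multiplying its generating function by $xf(x)$:
\begin{equation}\label{ver}
r_{n,k+1}=\sum_{m=0}^{n-1}f_{n-1-m}\,r_{m,k}.
\end{equation}

The array is {\it consistent} if $Z=A$ \cite{CKS12}, and {\it quasi-consistent}
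if $Z=(a_1,a_2,\ldots)$ \cite{CLW15}. The triangles of Pascal, Catalan and Motzkin
are quasi-consistent, with $A=(1,1)$, $(1,2,1)$ and $(1,1,1)$ respectively
(finite sequences are always padded with zeros). The little Schr\"oder triangle is
consistent, with $A=(1,2,2,\ldots)$.

Our terminology for total positivity is that of \cite{Kar68,CLW15}.
A matrix is {\it TP$_r$} if it has no negative minor of order at most $r$, and
{\it TP} if this holds for every $r$. A sequence $(c_n)_{n\ge 0}$ is {\it PF$_r$}
or {\it PF} if the matrix $[c_{i-j}]_{i,j\ge 0}$, where $c_n=0$ for $n<0$,
is TP$_r$ or TP. A nonnegative sequence is {\it log-concave} if
$c_ic_{j+1}\le c_{i+1}c_j$ whenever $0\le i<j$, and {\it log-convex} if the opposite
inequalities hold. Thus log-concavity says that a product $c_pc_q$ does not
decrease when its indices move towards each other with their sum fixed, and this
is the same as PF$_2$.

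Chen, Liang and Wang \cite{CLW15} gave a general criterion for a Riordan array to
be TP$_r$. Their paper culminates in a theorem on consistent and quasi-consistent
arrays, restated below as Theorem~\ref{main}, with three conclusions: total
positivity of the array, log-convexity of its $0$th column and log-concavity of its
rows. The last conclusion occupies most of the proof. The general criterion holds
for arbitrary production matrices, by an argument of Sokal
\cite[Section 9.2]{PSZ18}, and criteria in terms of $g$ and $f$ appear in
\cite{CW19,MMW21}. Zhu \cite{Zhu17} studied log-concavity of rows for recursive
matrices. Du and Li \cite{DL25} reproved the TP conclusion with planar networks,
taking the general criterion as known and leaving the rows aside. The original proof
is the only earlier one we know of the complete theorem.

The purpose of this note is to give a simpler proof. The point is that the
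log-concavity of the rows is already contained in the TP$_2$ property of the array,
and can be read off from \eqref{ver}. Section~2 proves the general criterion from
scratch, together with this addition, and deduces the two other theorems of
\cite{CLW15}. Section~3 mentions some remaining questions.

\section{Main results and applications}

Let $e_0,e_1,\ldots$ be the standard basis of the space $V$ of finitely supported
real row vectors, and let $v_n\in V$ be the $n$th row of $R$. Since $v_0=e_0$,
the rule \eqref{hor} says that
\begin{equation}\label{orbit}
v_n=e_0J^n,\qquad\text{where}\quad
J=J(R)=\begin{bmatrix}
z_0&a_0&&&\\
z_1&a_1&a_0&&\\
z_2&a_2&a_1&a_0&\\
\vdots&\vdots&&&\ddots
\end{bmatrix}.
\end{equation}
Parts (i) and (ii) of the first theorem are \cite[Theorem 2.1]{CLW15}.
Part (iii) is the addition.

\begin{thm}\label{general}
Let $R$ be a Riordan array.
\begin{itemize}
\item[\rm (i)] $R$ is TP$_r$ whenever $J(R)$ is TP$_r$, and hence TP whenever
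$J(R)$ is TP.
\item[\rm (ii)] If $R$ is TP$_2$ and $Z$ is nonnegative, then
$(r_{n,0})_{n\ge 0}$ is log-convex.
\item[\rm (iii)] If $R$ is TP$_2$ and $A$ is nonnegative, then every row of $R$
is log-concave.
\end{itemize}
\end{thm}

We record minors by wedge products, as is customary (see \cite{And87}).
For $u_1,\ldots,u_k\in V$, the coordinates of $u_1\wedge\cdots\wedge u_k$ in the
basis $e_{i_1}\wedge\cdots\wedge e_{i_k}$, $i_1<\cdots<i_k$, of $\bigwedge^kV$ are
the minors of order $k$ of the matrix with rows $u_1,\ldots,u_k$.
Write $w\ge 0$ if all coordinates of $w\in\bigwedge^kV$ are nonnegative.
A matrix $M$ with rows in $V$ acts linearly on $\bigwedge^kV$ by
$(u_1\wedge\cdots\wedge u_k)M=u_1M\wedge\cdots\wedge u_kM$.

\begin{lem}\label{cone}
Let $w\in\bigwedge^kV$ and $w\ge 0$. Then $e_0\wedge w\ge 0$, and $wM\ge 0$ if $M$
is TP$_k$.
\end{lem}

\begin{proof}
By linearity we may take $w$ to be a basis element. Then $e_0\wedge w$ is zero or
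a basis element, and the coordinates of $wM$ are minors of $M$ of order $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(i)\quad For $k\le r$ and $0\le n_1<\cdots<n_k$, equation \eqref{orbit} gives
\begin{equation}\label{id1}
v_{n_1}\wedge\cdots\wedge v_{n_k}
=\bigl(e_0\wedge v_{n_2-n_1}\wedge\cdots\wedge v_{n_k-n_1}\bigr)J^{n_1},
\end{equation}
where the bracket is $e_0$ if $k=1$. The right side is nonnegative by
Lemma~\ref{cone} and induction on $k$.

(ii)\quad For $0\le m<n$, the first equation of \eqref{hor} gives
\begin{equation}\label{id2}
r_{m,0}\,r_{n+1,0}-r_{m+1,0}\,r_{n,0}
=\sum_{k=1}^{n}z_k
\begin{vmatrix}r_{m,0}&r_{m,k}\\ r_{n,0}&r_{n,k}\end{vmatrix}\ge 0.
\end{equation}

(iii)\quad In generating functions, the second equation of \eqref{hor} with $k=0$
reads $xfg=xg\sum_ja_j(xf)^j$, that is, $f=\sum_ja_j(xf)^j$. This expresses $f_n$
through $a_0,\ldots,a_n,f_0,\ldots,f_{n-1}$ by additions and multiplications only,
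so all $f_n\ge 0$. For $0\le i<j$, equation \eqref{ver} now gives
\begin{equation}\label{id3}
r_{n,i+1}\,r_{n,j}-r_{n,i}\,r_{n,j+1}
=\sum_{m=0}^{n-1}f_{n-1-m}
\begin{vmatrix}r_{m,i}&r_{m,j}\\ r_{n,i}&r_{n,j}\end{vmatrix}\ge 0,
\end{equation}
as required.
\end{proof}

\begin{rem}
Parts (i) and (ii) are condensed forms of known arguments. The assertion about $wM$
in Lemma~\ref{cone} plays the role of the Cauchy--Binet formula, and \eqref{id1}
rests on the same mechanism as the proofs in \cite{CLW15} and
\cite[Proposition 9.3]{PSZ18}, without the truncations and block matrices.
Identity \eqref{id2} is the argument of \cite{CLW15} in scalar form.

The step that differs in substance is \eqref{id3}, which we have not found in the
literature on Riordan arrays. The recurrence \eqref{ver} behind it is standard
(see \cite{He22}), and Mao, Mu and Wang \cite{MMW21} used it to establish total
positivity. The passage from the TP$_2$ property of convolution powers to
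log-concavity in the exponent has a precedent in reliability theory \cite{EMP73}.
\end{rem}

We turn to the two families treated in \cite{CLW15}; the two deductions are
independent of each other. For $a,b,s,t\ge 0$, let $R(a,b;s,t)$ be the Riordan
array with $Z=(a,b)$ and $A=(1,s,t)$. It is a recursive matrix in the sense of
Aigner \cite{Aig99}. The next statement is \cite[Theorem 2.4]{CLW15} with a
conclusion on rows added (see \cite{Zhu17} for related criteria).

\begin{thm}\label{recursive}
Let $R=R(a,b;s,t)$ with $a,b,s,t\ge 0$.
\begin{itemize}
\item[\rm (i)] If $as\ge b$ and $s^2\ge t$, then $R$ has a log-convex $0$th column
and log-concave rows.
\item[\rm (ii)] If $s^2\ge 4t$ and $a\lambda\ge b$, where
$\lambda=(s+\sqrt{s^2-4t})/2$, then $R$ is TP.
\end{itemize}
\end{thm}

\begin{proof}
(i)\quad The matrix $J$ is nonnegative and tridiagonal. In a minor of order two,
the subtracted product vanishes unless the rows and the columns are the same two
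consecutive indices, and then the minor is $as-b$ or $s^2-t$. So $J$ is TP$_2$ and
Theorem~\ref{general} applies.

(ii)\quad A nonnegative bidiagonal matrix sends each basis element of
$\bigwedge^kV$ to a nonnegative combination of products
$e_{j_1}\wedge\cdots\wedge e_{j_k}$ with $j_1\le\cdots\le j_k$. It therefore
preserves nonnegativity, and so any product of such matrices is TP.
If $\lambda=0$, then $b=t=0$ and $J$ is itself bidiagonal. Otherwise
$\lambda+t/\lambda=s$, whence
$$
J=\begin{bmatrix}
a-b/\lambda&1&&\\
&\lambda&1&\\
&&\lambda&\ddots\\
&&&\ddots
\end{bmatrix}
\begin{bmatrix}
1&&&\\
b/\lambda&1&&\\
&t/\lambda&1&\\
&&\ddots&\ddots
\end{bmatrix},
$$
all further subdiagonal entries of the second factor being $t/\lambda$.
In either case $J$ is TP, and Theorem~\ref{general}~(i) applies.
\end{proof}

\begin{rem}
The planar network of Du and Li \cite{DL25} amounts to a bidiagonal factorization
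of $J$ with the lower factor first. Its entries are defined recursively and have to
be estimated. Putting the upper factor first makes them explicit.
\end{rem}

We come to the main theorem, \cite[Theorem 2.8]{CLW15}.

\begin{thm}\label{main}
A consistent or quasi-consistent Riordan array $R$ is TP$_r$ if its $A$-sequence
is PF$_r$, and TP if its $A$-sequence is PF. If the $A$-sequence is log-concave,
then $(r_{n,0})_{n\ge 0}$ is log-convex and $(r_{n,k})_{0\le k\le n}$ is
log-concave for every $n$.
\end{thm}

\begin{proof}
The matrix $J(R)$ arises from $T=[a_{i-j}]_{i,j\ge 0}$ by repeating the $0$th
column or by deleting the $0$th row. Hence each minor of $J(R)$ is zero or a minor
of $T$ of the same order, and Theorem~\ref{general}~(i) gives the first assertion.
If $A$ is log-concave, then $A$ is PF$_2$, so $R$ is TP$_2$ and both $A$ and $Z$
are nonnegative. Parts (ii) and (iii) of Theorem~\ref{general} give the rest.
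\end{proof}

\begin{rem}
In \cite{CLW15}, log-concavity is carried from each row to the next. Consistent and
quasi-consistent arrays are treated separately, each by a factorization of Toeplitz
matrices, and the consistent case requires a further induction to show that the
rows are nonincreasing. The proof of Theorem~\ref{general}~(iii) replaces all of
this. It also gives more: the rows are log-concave whenever $J(R)$ is TP$_2$,
whether or not $R$ belongs to one of the two classes. In this generality
multiplication by $J(R)$ need not preserve log-concavity. For $A=(1,1)$ and
$Z=(5)$, the matrix $J(R)$ is bidiagonal and so TP, yet it sends $(1,1)$ to
$(5,2,1)$.
\end{rem}

\section{Further work}

Identity \eqref{id3} shows that a TP$_2$ Riordan array $(g,f)$ has log-concave rows
as soon as the coefficients of $f$ are nonnegative. We do not know whether this
condition on $f$ can be dropped.

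Chen, Liang and Wang ask when the rows of a Riordan array are PF. The obvious
analogue of Theorem~\ref{general}~(iii) is false. The Catalan triangle $R(2,1;2,1)$
is TP by Theorem~\ref{recursive}, but the Toeplitz matrix of its row $(5,4,1)$ has
a tridiagonal minor of order six equal to $-29$. It would be interesting to find a
further hypothesis under which \eqref{ver} controls the higher Toeplitz minors of a
row.

\end{document}
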